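\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Robin eigenvalues on Lipschitz domains]{The asymptotic
  behaviour of Robin eigenvalues on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\begin{abstract}
  We give a necessary and sufficient geometric condition on a bounded
  Lipschitz domain for all Robin eigenvalues to behave like
  $-\alpha^2$ as the boundary parameter $\alpha$ tends to infinity. We
  also show that $(\lambda_n(\alpha)+\alpha^2)/\alpha$ has a limit,
  possibly $-\infty$, for every such domain and every $n$, and we
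  identify the limit.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded Lipschitz domain, so
that near each boundary point $\Omega$ is the region on one side of a
Lipschitz graph. For $\alpha>0$ consider the Robin problem
\begin{equation}
  \label{eq:robin}
  \begin{aligned}
    -\Delta u&=\lambda u&\quad&\text{in $\Omega$},\\
    \frac{\partial u}{\partial\nu}&=\alpha u&&\text{on $\partial\Omega$},
  \end{aligned}
\end{equation}
and list its eigenvalues with multiplicity as
$\lambda_1(\alpha)<\lambda_2(\alpha)\leq\dots$. Daners and Kennedy
\cite{DK} showed that
\begin{equation}
  \label{eq:asymp}
  \lim_{\alpha\to\infty}\frac{\lambda_n(\alpha)}{-\alpha^2}=1
\end{equation}
for every $n$ if $\Omega$ is of class $C^1$. Our first result
identifies all Lipschitz domains with this property. Write $P$ for the
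perimeter in $\R^N$ and set
\begin{displaymath}
  \omega(r):=r^{1-N}\sup\bigl\{P(\Omega)-P(\Omega\setminus E):
  z\in\partial\Omega,\ E\subset\Omega\cap B(z,r)\text{ measurable}\bigr\}.
\end{displaymath}
This measures how much perimeter can be saved by cutting a small piece
off $\Omega$.

\begin{theorem}
  \label{th:first}
  For a bounded Lipschitz domain $\Omega\subset\R^N$ the following are
  equivalent:
  \begin{itemize}
  \item[(i)] \eqref{eq:asymp} holds for every $n\geq1$;
  \item[(ii)] \eqref{eq:asymp} holds for $n=1$;
  \item[(iii)] $\omega(r)\to0$ as $r\to0$;
  \item[(iv)] for every $\varepsilon>0$ there is $C_\varepsilon$ such
    that, for all $v\in W^{1,1}(\Omega)$,
    \begin{displaymath}
      \int_{\partial\Omega}|v|\,d\sigma\leq(1+\varepsilon)
      \int_\Omega|\nabla v|\,dz+C_\varepsilon\int_\Omega|v|\,dz.
    \end{displaymath}
  \end{itemize}
  If $N\geq3$, they are also equivalent to
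  \begin{itemize}
  \item[(v)] \eqref{eq:asymp} holds for at least one $n\geq1$.
  \end{itemize}
\end{theorem}

The study of \eqref{eq:asymp} goes back to \cite{LOS}, and the case
$n=1$ for $C^1$ domains is due to Lou and Zhu \cite{LZ}. Corners can
make the limit larger than one \cite{LOS,LP,BP}, and Dietze and
Pankrashkin \cite{DP} found a Lipschitz domain for which it does not
exist. Recently Benhellal, K\"orner, Machado and Pankrashkin
\cite{BKMP} proved \eqref{eq:asymp} for $n=1$ when the complement of
the domain is locally $C^1$-diffeomorphic to a convex set. We know of
no earlier characterisation. The best constant in (iv) was studied by
Anzellotti and Giaquinta \cite{AG}, and it is elementary that (iv)
implies (ii). The main point of Theorem~\ref{th:first} is the converse.
The restriction $N\geq3$ in (v) is needed, since for a square
\eqref{eq:asymp} holds precisely when $n\geq5$. We do not characterise
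the planar domains satisfying \eqref{eq:asymp} for a single given
$n\geq2$.

\begin{remark}
  (a) Condition (iii) holds whenever $\nu$ has vanishing mean
  oscillation. Indeed, Lemma~\ref{lemma:omega} and the divergence
  theorem for constant unit vectors $e$ give
  \begin{displaymath}
    \omega(r)\leq r^{1-N}\sup_{z\in\partial\Omega}\ \inf_{|e|=1}
    \int_{\partial\Omega\cap B(z,2r)}(1-e\cdot\nu)\,d\sigma.
  \end{displaymath}
  This covers $C^1$ domains, and also boundaries such as the graph of
  $x\sin\log\log(1/|x|)$ near $0$, where there is no tangent.

  (b) Let $\lambda_n^b$ be the eigenvalues for the boundary condition
  $\partial u/\partial\nu=\alpha bu$, where $b\in C(\partial\Omega)$
  and $b_0:=\max b>0$. If (iii) holds, then
  $\lambda_n^b(\alpha)/(-\alpha^2b_0^2)\to1$ for every $n$, as was
  suggested for $C^1$ domains in \cite[Remark~1.2]{DK}. One inequality
  follows from $\lambda_n^b(\alpha)\geq\lambda_1(\alpha b_0)$. For the
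  other, repeat the proof of \eqref{eq:liminf} below with parameter
  $\alpha(b_0-\varepsilon)$, using points where $b>b_0-\varepsilon$.
\end{remark}

For the next term in the expansion no condition on the Lipschitz
boundary is needed. We say that $\phi$ \emph{supports} $\Omega$ at
$z\in\partial\Omega$ if $\phi$ is smooth near $z$,
$\nabla\phi(z)\neq0$, and $\phi\leq\phi(z)$ in $\Omega$ near $z$. Put
\begin{displaymath}
  H(z):=\sup\Bigl\{\divergence\frac{\nabla\phi}{|\nabla\phi|}(z):
  \phi\text{ supports $\Omega$ at $z$}\Bigr\}\in[-\infty,\infty].
\end{displaymath}
This is the mean curvature in the viscosity sense. For a $C^2$ domain
it is the sum of the principal curvatures.

If $N=2$, call $z\in\partial\Omega$ a \emph{convex corner} if
$\partial\Omega$ has one-sided tangents at $z$ enclosing an interior
angle $2\theta(z)<\pi$. Let $\mathcal C$ be the set of convex corners
if $N=2$, and let $\mathcal C:=\emptyset$ if $N\geq3$. With
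$\kappa(\theta):=\#\{j\geq1:(2j-1)\theta<\pi/2\}$, define
\begin{displaymath}
  K:=\sum_{z\in\mathcal C}\kappa(\theta(z))\in\{0,1,\dots,\infty\},
  \qquad H_*:=\sup_{z\in\partial\Omega\setminus\mathcal C}H(z).
\end{displaymath}

\begin{theorem}
  \label{th:second}
  For every bounded Lipschitz domain $\Omega\subset\R^N$ and every
  $n\geq1$,
  \begin{displaymath}
    \lim_{\alpha\to\infty}\frac{\lambda_n(\alpha)+\alpha^2}{\alpha}=
    \begin{cases}
      -\infty&\text{if $n\leq K$},\\
      -H_*&\text{if $n>K$}.
    \end{cases}
  \end{displaymath}
  In particular, if $N\geq3$ or $\Omega$ is $C^1$, the limit is
  $-\sup_{\partial\Omega}H\in[-\infty,0)$ for every $n$.
\end{theorem}

After work in the plane \cite{P13,EMP}, the expansion
$\lambda_n=-\alpha^2-H_*\alpha+o(\alpha)$ was proved by Pankrashkin and
Popoff \cite{PP} for $C^2$ domains and all $n$, and by Kova\v r\'\i k
and Pankrashkin \cite{KP} for $C^{1,1}$ domains and $n=1$. Pankrashkin
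\cite{P20} showed that a remainder of order $\alpha$ cannot be expected
for $C^{1,\gamma}$ domains with $\gamma<1$. Theorem~\ref{th:second}
shows that $\lambda_1=-\alpha^2+O(\alpha)$ exactly when the mean
curvature is bounded from above.

For curvilinear polygons the first $K$ eigenvalues were analysed by
Khalile \cite{Kh}. Finer expansions of the subsequent ones were
obtained in \cite{KOP} under a non-resonance condition, which by
\cite{P26} excludes exactly the angles $\pi/3,\pi/5,\dots$.
Theorem~\ref{th:second} includes these angles.

Finally, one may ask whether Theorem~\ref{th:first} holds on every
domain for which \eqref{eq:robin} makes sense. It does not.

\begin{proposition}
  \label{prop:cone}
  There is a bounded domain $\Omega\subset\R^6$, with the interior cone
  property and smooth except at one boundary point, for which
  \textup{(i)} holds but \textup{(iii)} and \textup{(iv)} fail.
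\end{proposition}

Theorem~\ref{th:first} is proved in Section~\ref{sec:first}. The first
four lemmas there are also the basis for the proof of
Theorem~\ref{th:second} in Section~\ref{sec:second}.
Section~\ref{sec:cone} contains the proof of
Proposition~\ref{prop:cone}.

\section{Proof of Theorem~\ref{th:first}}
\label{sec:first}

By a \emph{test function} we mean a compactly supported Lipschitz
function on $\R^N$. For an open set $D$ with Lipschitz boundary and
$h\in\R$ let
\begin{displaymath}
  Q_D^h(u):=\int_D|\nabla u|^2+(\alpha^2+h\alpha)u^2\,dz
  -\alpha\int_{\partial D}u^2\,d\sigma.
\end{displaymath}
Test functions are dense in $H^1(\Omega)$. By the min-max principle,
$\lambda_n(\alpha)<-\alpha^2-h\alpha$ therefore holds if and only if
$Q_\Omega^h$ is negative definite on an $n$-dimensional space of test
functions. We write $\|u\|$ for the norm in $L^2(\Omega)$.

We split points as $z=(x,y)\in\R^{N-1}\times\R$ and put
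$A(p):=(1+|p|^2)^{1/2}$ and $T(p):=\nabla A(p)=p/A(p)$. For a Lipschitz
function $f$ on $\R^{N-1}$ let $D_f:=\{y<f(x)\}$ and
$\Gamma_f:=\partial D_f$, and set
\begin{displaymath}
  \nu_f:=\bigl(-T(\nabla f),1/A(\nabla f)\bigr),\qquad
  M_f:=-\divergence T(\nabla f).
\end{displaymath}
We regard the normal $\nu_f$ as a vector field on $\R^N$ independent of
$y$, and the mean curvature $M_f$ as a distribution. If $M_f\leq h$ in
an open set $U$, then
\begin{equation}
  \label{eq:weak}
  \int T(\nabla f)\cdot\nabla\varphi\,dx\leq h\int\varphi\,dx
\end{equation}
for all compactly supported Lipschitz $\varphi\geq0$ vanishing outside
$U$, as one sees by mollifying $(\varphi-\varepsilon)_+$. In the next
lemmas $D$ is either $\Omega$ or some $D_f$, and $H$ is defined on
$\partial D$ as in Section~\ref{sec:intro}.

Our first lemma develops the exponential test function of Giorgi and
Smits \cite{GS}, which Daners and Kennedy \cite{DK} used with several
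directions at once. We replace its linear phase by the distance from a
supporting surface.

\begin{lemma}
  \label{lemma:test}
  Let $z\in\partial D$ with $H(z)>h$, and let $V$ be a neighbourhood of
  $z$. For all large $\alpha$ there is a test function $u$ supported in
  $V$ with $Q_D^h(u)<0$.
\end{lemma}

\begin{proof}
  Take a supporting function $\phi_0$ with $\phi_0(z)=0$ whose zero set
  has mean curvature greater than $h$ at $z$. After subtracting
  $|\cdot-z|^4$ we have $\phi_0<0$ on $\overline D\setminus\{z\}$ near
  $z$. Let $\phi$ be the signed distance from $\{\phi_0=0\}$, with the
  sign of $\phi_0$. There are $h'>h$ and a closed ball $B\subset V$
  centred at $z$ on which $\phi$ is smooth, $|\nabla\phi|=1$ and
  $\Delta\phi\geq h'$, and such that $\phi<0$ on
  $(\overline D\cap B)\setminus\{z\}$.

  Let $u:=\chi e^{\alpha\phi}$, where $\chi$ is smooth, supported in
  $B$ and equal to one near $z$. By the divergence theorem,
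  $\int_{\partial D}u^2\,d\sigma\geq\int_D\divergence(u^2\nabla\phi)\,dz$.
  Hence
  \begin{displaymath}
    \begin{split}
      Q_D^h(u)&\leq\int_D|\nabla u-\alpha u\nabla\phi|^2
      +\alpha(h-\Delta\phi)u^2\,dz\\
      &\leq\int_D\bigl(|\nabla\chi|^2-\alpha(h'-h)\chi^2\bigr)
      e^{2\alpha\phi}\,dz.
    \end{split}
  \end{displaymath}
  For some $c>0$ we have $\phi\leq-2c$ at all points of $D$ where
  $\nabla\chi\neq0$, while $\chi=1$ and $\phi>-c$ on a nonempty open
  subset of $D$. So the last integral is negative for large $\alpha$.
\end{proof}

If $p\notin\overline\Omega$, then $-|\cdot-p|$ supports $\Omega$ at any
point of $\overline\Omega$ nearest to $p$. The points where $H>-\infty$
are therefore dense in $\partial\Omega$. Applying
Lemma~\ref{lemma:test} in disjoint neighbourhoods of $n$ such points
gives $\lambda_n\leq-\alpha^2+O(\alpha)$. Thus, on every bounded
Lipschitz domain,
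\begin{equation}
  \label{eq:liminf}
  \liminf_{\alpha\to\infty}\frac{\lambda_n(\alpha)}{-\alpha^2}\geq1.
\end{equation}

For lower bounds we need $M_f$ in place of $H$. The equivalence of
viscosity and distributional inequalities is a familiar principle. The
sup-convolution proof below follows the method used by Julin and
Juutinen \cite{JJ} for the $p$-Laplacian.

\begin{lemma}
  \label{lemma:visc}
  Let $U\subset\R^{N-1}$ be open. Then $H\leq h$ on the part of
  $\Gamma_f$ above $U$ if and only if $M_f\leq h$ in $U$.
\end{lemma}

\begin{proof}
  At each point of $\Gamma_f$ the set $D_f$ contains an open cone about
  the downward direction, so every supporting function has
  $\partial_y\phi>0$ there. Hence $H(x_0,f(x_0))$ is the supremum of
  $M_g(x_0)$ over all smooth $g$ which touch $f$ from above at $x_0$.

  Suppose $M_f\leq h$ in $U$, but $M_g(x_0)>h$ for such a $g$ and some
  $x_0\in U$. Adding $|x-x_0|^4$ to $g$, we may assume that $M_g>h$ on
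  a closed ball in $U$ about $x_0$, and that $g>f$ on its boundary. For
  small $\delta>0$ the function $\varphi:=(f-g+\delta)_+$ on this ball
  is admissible in \eqref{eq:weak}. Since $T$ is monotone, we obtain
  the contradiction
  \begin{displaymath}
    0\leq\int\bigl(T(\nabla f)-T(\nabla g)\bigr)\cdot\nabla\varphi\,dx
    \leq\int(h-M_g)\varphi\,dx<0.
  \end{displaymath}

  Conversely, suppose $H\leq h$ above $U$ and fix
  $0\leq\varphi\in C_c^\infty(U)$. Let $L$ be the Lipschitz constant of
  $f$ and
  \begin{displaymath}
    f_\varepsilon(x):=\max_{p\in\R^{N-1}}
    \bigl(f(x+\varepsilon p)-\varepsilon|p|^2/2\bigr).
  \end{displaymath}
  Any maximiser $p_\varepsilon$ satisfies $|p_\varepsilon|\leq2L$. The
  function $f_\varepsilon$ is Lipschitz, and
  $f_\varepsilon+|x|^2/(2\varepsilon)$ is convex. If $g$ touches
  $f_\varepsilon$ from above at $x$, then a translate of $g$ touches
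  $f$ from above at $x+\varepsilon p_\varepsilon$. By Alexandrov's
  theorem $f_\varepsilon$ has a second order Taylor expansion almost
  everywhere. For small $\varepsilon$ it follows that
  \begin{displaymath}
    -\trace\bigl(DT(\nabla f_\varepsilon)D^2f_\varepsilon\bigr)\leq h
    \quad\text{almost everywhere on the support of $\varphi$.}
  \end{displaymath}
  The first and second derivatives of the mollifications of
  $f_\varepsilon$ converge almost everywhere to $\nabla f_\varepsilon$
  and $D^2f_\varepsilon$. Their mean curvatures are at most
  $(N-1)/\varepsilon$, because $0\leq DT\leq I$. Fatou's lemma now
  gives \eqref{eq:weak} for $f_\varepsilon$.

  Where $f_\varepsilon$ is differentiable,
  $\nabla f_\varepsilon=p_\varepsilon$. Where $f$ is differentiable,
  $p_\varepsilon\to\nabla f(x)$, since the functions
  $\varepsilon^{-1}(f(x+\varepsilon p)-f(x))-|p|^2/2$ converge locally
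  uniformly to $\nabla f(x)\cdot p-|p|^2/2$. Letting $\varepsilon\to0$
  along a sequence, we obtain \eqref{eq:weak} for $f$ by dominated
  convergence.
\end{proof}

The next lemma is the source of the difference between $N=2$ and
$N\geq3$.

\begin{lemma}
  \label{lemma:remove}
  Suppose $H\leq h$ in a punctured neighbourhood of $z$ in
  $\partial D$. If $N\geq3$, or if $N=2$ and $z$ is not a convex
  corner, then $H(z)\leq h$.
\end{lemma}

\begin{proof}
  We may assume $z=0$ and $D=D_f$. By Lemma~\ref{lemma:visc},
  $M_f\leq h$ in a punctured neighbourhood of $0$, and it suffices to
  extend this inequality across $0$. If $N\geq3$, multiply $\varphi$ in
  \eqref{eq:weak} by a cut-off function which vanishes for
  $|x|<\delta$ and equals one for $|x|>2\delta$. As $|T|\leq1$, the
  error is $O(\delta^{N-2})$.

  If $N=2$, then $T(f'(x))+hx$ is nondecreasing on each side of $0$. So
  $f'$ has one-sided limits $f'(0\pm)$. As $z$ is not a convex corner,
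  $f'(0-)\leq f'(0+)$, and $T(f'(x))+hx$ is nondecreasing across $0$.
\end{proof}

Our lower bounds come from using $\nu_g$ as a calibration, as is
classical for minimal graphs.

\begin{lemma}
  \label{lemma:cal}
  Let $f,g$ be Lipschitz, let $v$ be a test function, and put
  $\Phi_f(x):=\int_{-\infty}^{f(x)}v(x,y)\,dy$. Then
  \begin{equation}
    \label{eq:cal}
    \int_{\Gamma_f}v\,\nu_g\cdot\nu_f\,d\sigma
    =\int_{D_f}\nu_g\cdot\nabla v\,dz
    +\int T(\nabla g)\cdot\nabla\Phi_f\,dx.
  \end{equation}
  If $M_f\leq h$ in $U$, then $Q_{D_f}^h(u)\geq0$ for every test
  function $u$ vanishing outside $U\times\R$.
\end{lemma}

\begin{proof}
  For almost every $x$,
  \begin{displaymath}
    \int_{-\infty}^{f(x)}\nabla v\,dy
    =(\nabla\Phi_f,0)+v(x,f(x))A(\nabla f)\,\nu_f.
  \end{displaymath}
  Taking the scalar product with $\nu_g$ and integrating gives
  \eqref{eq:cal}. For the last claim take $g=f$ and $v=u^2$, and use
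  \eqref{eq:weak} and
  $2\alpha|u||\nabla u|\leq|\nabla u|^2+\alpha^2u^2$.
\end{proof}

We next express $\omega$ in terms of functions. The facts about $BV$
which we use can be found in \cite[Chapter~3]{AFP}.

\begin{lemma}
  \label{lemma:omega}
  If $z\in\partial\Omega$ and $v\in BV(\Omega)$ takes values in $[0,1]$
  and vanishes outside $B(z,r)$, then
  \begin{equation}
    \label{eq:omega}
    \int_{\partial\Omega}v\,d\sigma-|Dv|(\Omega)\leq\omega(r)r^{N-1}.
  \end{equation}
  Conversely, for each $\varepsilon>0$ there are $z\in\partial\Omega$
  and a test function $v$ with values in $[0,1]$ and support in
  $B(z,2r)$ for which the left side of \eqref{eq:omega} is at least
  $(\omega(r)-\varepsilon)r^{N-1}$.
\end{lemma}

\begin{proof}
  The extension of $1-v$ by zero outside $\Omega$ has total variation
  $|Dv|(\Omega)+\int_{\partial\Omega}(1-v)\,d\sigma$. By the coarea
  formula, the left side of \eqref{eq:omega} therefore equals
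  \begin{displaymath}
    \int_0^1P(\Omega)-P(\Omega\setminus\{v\geq t\})\,dt.
  \end{displaymath}
  This proves \eqref{eq:omega}. For the converse take an almost optimal
  set $E$ in the definition of $\omega(r)$, and approximate $1_E$
  strictly in $BV(\Omega)$ by test functions. Strict convergence is
  preserved if we truncate at $0$ and $1$ and multiply by a cut-off
  function equal to one on $B(z,r)$. It implies convergence of the
  traces in $L^1(\partial\Omega)$.
\end{proof}

To deduce (iii) from \eqref{eq:asymp} we magnify the boundary. Let
$z_k\in\partial\Omega$ and $r_k\to0$. After passing to a subsequence
and rotating, there are uniformly Lipschitz functions $f_k$ with
$f_k(0)=0$ such that, in any given ball, $(\Omega-z_k)/r_k$ agrees with
$D_{f_k}$ for large $k$. Passing to a further subsequence, we may
assume that $f_k\to g$ locally uniformly and that
\begin{equation}
  \label{eq:blowup}
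  \nabla f_k\rightharpoonup\nabla g,\qquad
  A(\nabla f_k)\rightharpoonup m
  \qquad\text{weakly$^*$ in $L^\infty$}.
\end{equation}
We call $(g,m)$ a \emph{blow-up} of $\Omega$. Since $A$ is convex,
$m\geq A(\nabla g)$. For $\beta>0$ set
\begin{displaymath}
  q_\beta(u):=\int_{D_g}|\nabla u|^2+\beta^2u^2\,dz
  -\beta\int m(x)\,u(x,g(x))^2\,dx.
\end{displaymath}

\begin{lemma}
  \label{lemma:limit}
  Suppose $q_\beta$ is negative definite on a finite-dimensional space
  $X$ of test functions. Then there is $c>0$ such that, for large $k$
  and $\alpha=\beta/r_k$, the functions $u_k:=u((\cdot-z_k)/r_k)$ with
  $u\in X\setminus\{0\}$ satisfy $Q_\Omega^0(u_k)<-c\alpha^2\|u_k\|^2$.
\end{lemma}

\begin{proof}
  By scaling,
  \begin{displaymath}
    r_k^{2-N}Q_\Omega^0(u_k)=\int_{D_{f_k}}|\nabla u|^2+\beta^2u^2\,dz
    -\beta\int A(\nabla f_k)\,u(x,f_k(x))^2\,dx,
  \end{displaymath}
  which tends to $q_\beta(u)$ by \eqref{eq:blowup}. Likewise
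  $r_k^{2-N}\alpha^2\|u_k\|^2\to\beta^2\int_{D_g}u^2\,dz$. Pointwise
  convergence of quadratic forms on $X$ is uniform on bounded sets, and
  the claim follows.
\end{proof}

\begin{lemma}
  \label{lemma:rigid}
  Suppose \eqref{eq:asymp} holds for some $n$, where $n=1$ or
  $N\geq3$. Then every blow-up satisfies $m=A(\nabla g)$ almost
  everywhere and $M_g\leq0$ in $\R^{N-1}$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:limit} and \eqref{eq:asymp}, there is no $\beta$
  for which $q_\beta$ is negative definite on an $n$-dimensional space.

  Suppose $m>A(\nabla g)$ on a set of positive measure. Choose $n$
  distinct points $x_j$ in this set which are Lebesgue points of $m$
  and points of differentiability of $g$. For a test function $u$ let
  $u_\beta(z):=u\bigl(\beta(z-(x_j,g(x_j)))\bigr)$. As
  $\beta\to\infty$,
  \begin{displaymath}
    \beta^{N-2}q_\beta(u_\beta)\to\int_\Pi|\nabla u|^2+u^2\,dz
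    -\frac{m(x_j)}{A(\nabla g(x_j))}\int_{\partial\Pi}u^2\,d\sigma,
  \end{displaymath}
  where $\Pi$ is the half-space $\{y<\nabla g(x_j)\cdot x\}$. The
  coefficient of the boundary integral exceeds one. So the limit is
  negative if $u$ equals $\exp(-\operatorname{dist}(\cdot,\partial\Pi))$
  times a sufficiently slowly varying cut-off function. For large
  $\beta$ we obtain $n$ functions with disjoint supports on which
  $q_\beta$ is negative, a contradiction.

  Hence $m=A(\nabla g)$, and $q_\beta$ is the form $Q^0_{D_g}$ with
  $\alpha=\beta$. By Lemma~\ref{lemma:test}, $H>0$ at no more than
  $n-1$ points of $\Gamma_g$. If $n=1$ there are no such points. If
  $N\geq3$ there are none either, by Lemma~\ref{lemma:remove}. Now
  apply Lemma~\ref{lemma:visc}.
\end{proof}

It remains to pass from (iii) to (iv). The difficulty is that the error
in \eqref{eq:omega} may be much larger than $|Dv|(\Omega)$. We overcome
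this by a stopping-time argument, which cuts a level set into pieces
filling a small fixed proportion of a ball.

\begin{lemma}
  \label{lemma:cover}
  Condition \textup{(iii)} implies \textup{(iv)}.
\end{lemma}

\begin{proof}
  There are constants $c_0,S>0$ such that
  $|\Omega\cap B(z,r)|\geq c_0r^N$ for $z\in\partial\Omega$ and
  $r\leq1$, and
  \begin{displaymath}
    \|w\|_{L^{N/(N-1)}(\Omega)}\leq
    S\bigl(|Dw|(\Omega)+\|w\|_{L^1(\Omega)}\bigr)
  \end{displaymath}
  for $w\in BV(\Omega)$. Fix $0<\delta<\min\{c_0,(2^{N+2}S)^{-N}\}$ and
  choose $\rho\in(0,1]$ with $\omega(r)\leq\delta$ for $r\leq7\rho$.

  Let $v\geq0$ be a test function and let $t>0$ be such that
  $E:=\Omega\cap\{v>t\}$ has finite perimeter. Write $\mu$ for the
  measure $|D1_E|$ on $\Omega$. We claim that
  \begin{equation}
    \label{eq:level}
    \sigma(\partial\Omega\cap\{v>t\})\leq(1+C\delta^{1/N})\mu(\Omega)
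    +\frac{P(\Omega)}{\delta\rho^N}|E|,
  \end{equation}
  where $C$ depends only on $N$ and $S$. Integrating in $t$ and using
  the coarea formula then gives (iv) for $v$, and the general case
  follows by density.

  In proving \eqref{eq:level} we may assume $|E|<\delta\rho^N$. Let $F$
  be a compact subset of $\partial\Omega\cap\{v>t\}$ and let $z\in F$.
  The ratio $|E\cap B(z,s)|/s^N$ is greater than $\delta$ for small $s$
  and less than $\delta$ for $s\geq\rho$. So there is
  $r=r(z)\in(0,\rho)$ with
  \begin{equation}
    \label{eq:stop}
    |E\cap B(z,r)|=\delta r^N,\qquad
    |E\cap B(z,s)|\leq\delta s^N\quad\text{for $s\geq r$}.
  \end{equation}
  Apply the Sobolev inequality to $\eta1_E$, where $0\leq\eta\leq1$,
  $\eta=1$ on $B(z,r)$, $\eta=0$ outside $B(z,2r)$ and
  $|\nabla\eta|\leq1/r$. This gives
  \begin{displaymath}
    \delta^{1-1/N}r^{N-1}\leq S\mu(B(z,2r))+2^{N+1}S\delta r^{N-1}.
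  \end{displaymath}
  By the choice of $\delta$, the last term is at most half the left
  side. Vitali's lemma provides finitely many $z_j\in F$, with radii
  $r_j=r(z_j)$, such that the balls $B(z_j,2r_j)$ are disjoint and the
  balls $B(z_j,6r_j)$ cover $F$. Consequently
  \begin{equation}
    \label{eq:radii}
    \delta\sum_jr_j^{N-1}\leq2S\delta^{1/N}\mu(\Omega).
  \end{equation}

  Choose $0\leq\eta_j\leq1$ equal to one on $B(z_j,6r_j)$ and zero
  outside $B(z_j,7r_j)$, with $|\nabla\eta_j|\leq1/r_j$. Put
  $\pi_j:=\prod_{i\leq j}(1-\eta_i)$, $\pi_0:=1$ and
  $\chi_j:=\eta_j\pi_{j-1}$. Then $\sum_j\chi_j\leq1$, with equality on
  $F$. Summing the inequalities
  $|\nabla\chi_j|+|\nabla\pi_j|\leq2|\nabla\eta_j|+|\nabla\pi_{j-1}|$
  shows that $\sum_j|\nabla\chi_j|\leq2\sum_j|\nabla\eta_j|$. The trace
  of $1_E$ equals one on $F$. Applying \eqref{eq:omega} to each
  $\chi_j1_E$ and using \eqref{eq:stop}, we find
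  \begin{displaymath}
    \begin{split}
      \sigma(F)&\leq\sum_j\Bigl(\int_\Omega\chi_j\,d\mu
      +\int_E|\nabla\chi_j|\,dz+\delta(7r_j)^{N-1}\Bigr)\\
      &\leq\mu(\Omega)+(2\cdot7^N+7^{N-1})\,\delta\sum_jr_j^{N-1}.
    \end{split}
  \end{displaymath}
  As $F$ was arbitrary, \eqref{eq:radii} yields \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:first}]
  Clearly (i) implies (ii) and (v). Assume (ii), or assume (v) and
  $N\geq3$. If (iii) fails, there are $\varepsilon>0$ and $r_k\to0$
  with $\omega(r_k)\geq2\varepsilon$. Take points $z_k$ and functions
  from the second part of Lemma~\ref{lemma:omega}, rescale, and pass to
  a blow-up $(g,m)$. We obtain test functions $0\leq v_k\leq1$
  supported in $B(0,2)$ with
  \begin{displaymath}
    \varepsilon\leq\int_{\Gamma_{f_k}}v_k\,d\sigma
    -\int_{D_{f_k}}|\nabla v_k|\,dz.
  \end{displaymath}
  By Lemma~\ref{lemma:rigid} we have $M_g\leq0$, so \eqref{eq:cal} and
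  \eqref{eq:weak} give
  \begin{displaymath}
    \varepsilon\leq\int_{\Gamma_{f_k}}v_k(1-\nu_g\cdot\nu_{f_k})\,d\sigma
    \leq\int_{|x|<2}A(\nabla f_k)
    -\frac{1+\nabla g\cdot\nabla f_k}{A(\nabla g)}\,dx.
  \end{displaymath}
  By \eqref{eq:blowup} the right side tends to
  $\int_{|x|<2}m-A(\nabla g)\,dx$, which is zero by
  Lemma~\ref{lemma:rigid}. This contradiction proves (iii).

  By Lemma~\ref{lemma:cover}, (iii) implies (iv). Finally, (iv) with
  $v=u^2$ gives
  \begin{displaymath}
    \alpha\int_{\partial\Omega}u^2\,d\sigma\leq\|\nabla u\|^2
    +\bigl((1+\varepsilon)^2\alpha^2+C_\varepsilon\alpha\bigr)\|u\|^2.
  \end{displaymath}
  So $\lambda_n\geq\lambda_1\geq-(1+\varepsilon)^2\alpha^2
  -C_\varepsilon\alpha$ for every $\varepsilon>0$. Together with
  \eqref{eq:liminf} this proves (i).
\end{proof}

\section{Proof of Theorem~\ref{th:second}}
\label{sec:second}

If there are no convex corners, Lemmas~\ref{lemma:test}--\ref{lemma:cal}
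are all we need. For corners we use the following known description of
the spectrum of a sector. The eigenfunctions are Ursell's edge waves
\cite{U}, their completeness was proved by Komech, Merzon and
Zhevandrov \cite{KMZ}, and the essential spectrum was found in
\cite{KhP}. The statement appears in this form in
\cite[Section~2.1]{P26}.

\begin{lemma}
  \label{lemma:sector}
  Let $0<\theta<\pi/2$ and $\beta>0$. On the infinite sector of opening
  $2\theta$, the Laplacian with boundary condition
  $\partial u/\partial\nu=\beta u$ has essential spectrum
  $[-\beta^2,\infty)$. Its spectrum below $-\beta^2$ consists of the
  simple eigenvalues $-\beta^2/\sin^2((2j-1)\theta)$,
  $1\leq j\leq\kappa(\theta)$.
\end{lemma}

We show that a corner with rough sides produces no more low eigenvalues
than its tangent sector. At a resonant angle an arbitrarily small
decrease of $\theta$ creates a new eigenvalue. What saves us is that
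its distance from $-\beta^2$ is quadratic in the change of angle.

\begin{lemma}
  \label{lemma:corner}
  Let $N=2$, let $z$ be a convex corner with angle $2\theta$, and
  suppose $H\leq h$ in a punctured neighbourhood of $z$ in
  $\partial\Omega$. There are a disc $B$ centred at $z$ and a constant
  $C$ such that, for each large $\alpha$,
  \begin{displaymath}
    Q_\Omega^h(u)\geq-C\alpha^{2/3}\|u\|^2
  \end{displaymath}
  for all test functions $u$ supported in $B$ which satisfy
  $\kappa(\theta)$ suitable homogeneous linear conditions.
\end{lemma}

\begin{proof}
  Throughout, $B$ is small and $C$ denotes constants independent of $u$
  and $\alpha$.

  We first replace the sides by circular arcs. Assume $z=0$ and
  $\Omega=D_f$ near $0$. As in Lemma~\ref{lemma:remove}, $T(f'(x))+hx$
  is nondecreasing on each side of $0$. Define $g$ near $0$ by
  \begin{displaymath}
    g(0)=0,\qquad T(g'(x))=T(f'(0\pm))-hx\quad\text{for $\pm x>0$},
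  \end{displaymath}
  and extend it to a Lipschitz function on $\R$. Near $0$ we have
  $g\leq f$, and $\Gamma_g$ consists of two arcs of constant curvature
  $h$ meeting at the angle $2\theta$. Write \eqref{eq:cal} for $v=u^2$
  and the field $\nu_f$, once on $D_f$ and once on $D_g$, and subtract.
  The function $\Phi_f-\Phi_g$ is nonnegative and vanishes at $0$, so
  it is admissible in \eqref{eq:weak}. We obtain
  \begin{displaymath}
    \int_{\Gamma_f}u^2\,d\sigma\leq\int_{\Gamma_g}u^2\,d\sigma
    +\int_{D_f\setminus D_g}2|u||\nabla u|+hu^2\,dz.
  \end{displaymath}
  Hence $Q_\Omega^h(u)\geq Q_{D_g}^h(u)$, and it suffices to prove the
  estimate with $D_g$ in place of $\Omega$.

  The set $D_g\cap B$ is symmetric about the bisector of the corner.
  Let $\Sigma$ be one half of it, let $\Lambda$ be the arc of
  $\Gamma_g$ bounding $\Sigma$, and put
  \begin{displaymath}
    Q(u):=\int_\Sigma|\nabla u|^2+(\alpha^2+h\alpha)u^2\,dz
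    -\alpha\int_\Lambda u^2\,d\sigma.
  \end{displaymath}
  Splitting $u$ into even and odd parts gives
  $Q_{D_g}^h(u)=2Q(u_e)+2Q(u_o)$. Rotate so that the bisector is the
  $y$-axis. Then $\Lambda$ is a graph of curvature $h$, and $u_o$
  vanishes for $x=0$. Applying Lemma~\ref{lemma:cal} to $u_o$ on the
  half-plane containing $\Sigma$, extended by zero, shows that
  $Q(u_o)\geq0$. So we may assume that $u$ is even.

  Let $t$ be the signed distance from the circle or line containing
  $\Lambda$, positive in $\Sigma$. Let $s$ be the arc length along it,
  measured from the corner. In these coordinates the metric is
  $J^2ds^2+dt^2$ with $J=1-ht$. Within $B$ the set $\Sigma$ is given by
  $t>0$ and $s>s_0(t)$, where $s_0(t)=t\cot\theta+O(t^2)$.

  Next we localise to a thin layer. For $t\geq0$ put
  \begin{displaymath}
    \vartheta(t):=\min\{\pi/2,\ \alpha^{-1}\sinh(\alpha t/4)\},
    \qquad u_1:=u\cos\vartheta,\quad u_2:=u\sin\vartheta.
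  \end{displaymath}
  Then $Q(u)=Q(u_1)+Q(u_2)-\int_\Sigma(\vartheta')^2u^2\,dz$ and
  \begin{displaymath}
    (\vartheta')^2\leq\tfrac1{16}(1+\alpha^2\vartheta^2)
    \leq1+\tfrac14\alpha^2\sin^2\vartheta.
  \end{displaymath}
  Since $u_2=0$ on $\Lambda$, we have
  $Q(u_2)\geq\frac14\alpha^2\int_\Sigma u_2^2\,dz$ for large $\alpha$.
  Therefore
  \begin{equation}
    \label{eq:layer}
    Q(u)\geq Q(u_1)-\int_\Sigma u^2\,dz.
  \end{equation}
  Moreover $u_1=0$ for $t\geq\tau:=\alpha^{-2/3}$ if $\alpha$ is large.

  Choose $\ell=\cot\theta+C\tau$ with $s_0(t)\leq\ell t$ for
  $0\leq t\leq\tau$, and let $G:=\{(s,t):t>0,\ s>\ell t\}$. Define
  $w:=J^{1/2}u_1$ on $G$, extended by zero outside $B$ and for
  $t\geq\tau$. The part of $\Sigma$ outside $G$ makes a nonnegative
  contribution to $Q(u_1)$. Thus
  \begin{displaymath}
    \begin{split}
      Q(u_1)\geq\int_G\frac{w_s^2}{J^2}
      +\Bigl(w_t+\frac{hw}{2J}\Bigr)^2
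      &+(\alpha^2+h\alpha)w^2\,ds\,dt\\
      &-\alpha\int_0^\infty w(s,0)^2\,ds.
    \end{split}
  \end{displaymath}
  Integrating the cross term by parts in $t$ gives
  \begin{displaymath}
    \begin{split}
      \int_G\frac{h}{2J}(w^2)_t\,ds\,dt\geq
      &-\frac h2\int_0^\infty w(s,0)^2\,ds\\
      &-C\int_0^\infty w(\ell t,t)^2\,dt-C\int_Gw^2\,ds\,dt,
    \end{split}
  \end{displaymath}
  and we also have
  \begin{displaymath}
    \int_0^\infty w(\ell t,t)^2\,dt=-\int_G(w^2)_s\,ds\,dt
    \leq\int_G\tau w_s^2+\tau^{-1}w^2\,ds\,dt.
  \end{displaymath}
  With $\beta:=\alpha+h/2$ and a suitable constant $C_1$, it follows
  that
  \begin{equation}
    \label{eq:flat}
    \begin{split}
      Q(u_1)\geq{}&\int_G(1-C_1\tau)w_s^2+w_t^2\,ds\,dt
      -\beta\int_0^\infty w(s,0)^2\,ds\\
      &+(\beta^2-C\tau^{-1})\int_Gw^2\,ds\,dt.
    \end{split}
  \end{equation}

  Substitute $s=(1-C_1\tau)^{1/2}s'$ and reflect $w$ evenly in the
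  slanted side of $G$. Up to a factor common to all three integrals,
  the first line of \eqref{eq:flat} becomes the Robin form with
  parameter $\beta$ on a sector of opening $2\theta'$, where
  $|\theta'-\theta|\leq C\tau$. We require the reflected function to be
  orthogonal to the eigenfunctions of this sector with index
  $j\leq\kappa(\theta)$. These are at most $\kappa(\theta)$ linear
  conditions on $u$.

  Since $(2\kappa(\theta)+1)\theta\geq\pi/2$, any remaining eigenvalue
  in Lemma~\ref{lemma:sector} has
  $\pi/2-C\tau\leq(2j-1)\theta'<\pi/2$. So the remaining spectrum lies
  in $[-\beta^2(1+C\tau^2),\infty)$. By \eqref{eq:flat},
  \begin{displaymath}
    Q(u_1)\geq-C(\beta^2\tau^2+\tau^{-1})\int_Gw^2\,ds\,dt
    \geq-C\alpha^{2/3}\int_\Sigma u^2\,dz.
  \end{displaymath}
  In view of \eqref{eq:layer} this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
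  Suppose first that $n\leq K$, and choose finitely many convex corners
  with $\sum\kappa(\theta(z))\geq n$. Let $\alpha_k\to\infty$ be any
  sequence. At each chosen corner $z$ take a blow-up with $z_k=z$ and
  $r_k=1/\alpha_k$. Then $D_g$ is a sector of opening $2\theta(z)$, and
  $m\geq A(\nabla g)$. By Lemma~\ref{lemma:sector} and density, $q_1$
  is negative definite on a space of test functions of dimension
  $\kappa(\theta(z))$. The rescaled functions belonging to different
  corners have disjoint supports for large $k$. So
  Lemma~\ref{lemma:limit} gives
  $\lambda_n(\alpha_k)\leq-(1+c)\alpha_k^2$ along a subsequence, for
  some $c>0$. As the sequence was arbitrary,
  $(\lambda_n+\alpha^2)/\alpha\to-\infty$.

  Now let $n>K$. Then $\mathcal C$ is finite. The points with
  $H>-\infty$ are dense, so $H_*>-\infty$. Given $h<H_*$, there is
  $z\notin\mathcal C$ with $H(z)>h$. By Lemma~\ref{lemma:remove}, $z$
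  is not isolated in $\{H>h\}$, so this set is infinite. Applying
  Lemma~\ref{lemma:test} in disjoint neighbourhoods of $n$ of its
  points gives $\lambda_n<-\alpha^2-h\alpha$ for large $\alpha$. Hence
  \begin{displaymath}
    \limsup_{\alpha\to\infty}
    \frac{\lambda_n(\alpha)+\alpha^2}{\alpha}\leq-H_*.
  \end{displaymath}

  For the lower bound we may assume $h:=H_*<\infty$. Cover
  $\partial\Omega$ by one disc from Lemma~\ref{lemma:corner} for each
  convex corner, and by finitely many cylinders $U\times I$, in rotated
  coordinates, in which $\Omega$ agrees with some $D_f$ and $M_f\leq h$
  in $U$. This is possible by Lemma~\ref{lemma:visc}. Choose smooth
  functions $\chi_i$ with $\sum_i\chi_i^2=1$ near $\overline\Omega$,
  one supported in each of these sets and one supported in $\Omega$.
  Then
  \begin{equation}
    \label{eq:ims}
    Q_\Omega^h(u)=\sum_iQ_\Omega^h(\chi_iu)
    -\sum_i\int_\Omega|\nabla\chi_i|^2u^2\,dz.
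  \end{equation}
  The interior term in the first sum is nonnegative for
  $\alpha\geq|h|$. So are the terms from the cylinders, by
  Lemma~\ref{lemma:cal}. Applying Lemma~\ref{lemma:corner} to the
  others, we get $Q_\Omega^h(u)\geq-C\alpha^{2/3}\|u\|^2$ for all test
  functions satisfying $K$ linear conditions. By the min-max principle,
  \begin{displaymath}
    \lambda_n(\alpha)\geq\lambda_{K+1}(\alpha)
    \geq-\alpha^2-H_*\alpha-C\alpha^{2/3},
  \end{displaymath}
  which establishes the limit.

  If $N\geq3$ or $\Omega$ is $C^1$, then $\mathcal C=\emptyset$ and
  $K=0$. In this case $H_*>0$, since a smallest ball containing
  $\Omega$ touches $\partial\Omega$.
\end{proof}

\section{Proof of Proposition~\ref{prop:cone}}
\label{sec:cone}

The example is based on one of the minimal cones studied by Simons
\cite{S}. Let
\begin{displaymath}
  \mathcal S:=\{(\xi,\eta)\in\R^3\times\R^3:|\xi|<|\eta|\},
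\end{displaymath}
and let $\Omega$ be a bounded domain which agrees with $\mathcal S$
near $0$ and is smooth elsewhere. It is a finite union of Lipschitz
domains whose boundaries cover $\partial\Omega$. So the trace and
compact embedding theorems hold, and \eqref{eq:robin} has discrete
spectrum. Since a point has zero capacity, test functions vanishing
near $0$ are dense in $H^1(\Omega)$.

\begin{lemma}
  \label{lemma:simons}
  For all $\alpha>0$ and all test functions $u$ we have
  $Q_{\mathcal S}^0(u)\geq0$.
\end{lemma}

\begin{proof}
  Use polar coordinates with $r=|\xi|$ and $s=|\eta|$, discard the
  angular derivatives, and fix the angles. We are left with the wedge
  $W:=\{0<r<s\}$, where both the volume and the surface measure carry
  the weight $r^2s^2$. For $w:=rsu$,
  \begin{displaymath}
    r^2s^2(u_r^2+u_s^2)=w_r^2+w_s^2
    -\partial_r(rs^2u^2)-\partial_s(r^2su^2).
  \end{displaymath}
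  The field $(rs^2,r^2s)$ vanishes on $\{r=0\}$ and is tangent to
  $\{r=s\}$, so the last two terms together integrate to zero over
  $W$. Let $e:=(1,-1)/\sqrt2$ be the outer normal on $\{r=s\}$. Since
  $w=0$ on $\{r=0\}$,
  \begin{displaymath}
    \alpha\int_{\{r=s\}}w^2\,d\sigma
    =2\alpha\int_Ww\,e\cdot\nabla w\,dr\,ds
    \leq\int_W|\nabla w|^2+\alpha^2w^2\,dr\,ds.
  \end{displaymath}
  Integrating over the angles proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
  Away from $0$ the mean curvature of $\partial\Omega$ is bounded above
  by some $h\geq0$. Use \eqref{eq:ims}, with Lemma~\ref{lemma:simons}
  near $0$ and Lemma~\ref{lemma:cal} elsewhere. This gives
  $\lambda_1\geq-\alpha^2-O(\alpha)$. Lemma~\ref{lemma:test} at smooth
  boundary points gives \eqref{eq:liminf}. Hence (i) holds.

  On the other hand, $\partial\mathcal S$ is a five-dimensional minimal
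  cone whose second fundamental form has squared norm $4/|z|^2$. Under
  a normal displacement $\zeta(|z|)$, the second variation of its area
  is a positive multiple of
  \begin{displaymath}
    \int_0^\infty\bigl(\zeta'(\rho)^2-4\rho^{-2}\zeta(\rho)^2\bigr)
    \rho^4\,d\rho.
  \end{displaymath}
  The best constant in the corresponding Hardy inequality is $9/4<4$,
  so this is negative for some $0\leq\zeta\in C_c^\infty(0,\infty)$.
  Pushing $\partial\mathcal S$ inwards by a small multiple of $\zeta$
  therefore removes a bounded set $E\subset\mathcal S$ with
  \begin{displaymath}
    |D1_E|(\mathcal S)<\int_{\partial\mathcal S}1_E\,d\sigma,
  \end{displaymath}
  where the integrand is the trace. For small $r$ the dilates $rE$ lie
  in $\Omega$. Both sides scale like $r^5$, so $\omega$ stays bounded
  away from zero and (iii) fails. Since $|rE|=O(r^6)$, strict
  approximation of $1_{rE}$ shows that (iv) fails as well.
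\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of
    bounded variation and free discontinuity problems}, Oxford
  University Press, 2000.

\bibitem{AG} G.~Anzellotti and M.~Giaquinta, \emph{Funzioni BV e
    tracce}, Rend. Sem. Mat. Univ. Padova \textbf{60} (1978), 1--21.

\bibitem{BKMP} B.~Benhellal, N.~K\"orner, D.~Machado and
  K.~Pankrashkin, \emph{MIT bag model and infinite mass limit in
    non-smooth domains}, arXiv:2609.08791.

\bibitem{BP} V.~Bruneau and N.~Popoff, \emph{On the negative spectrum
    of the Robin Laplacian in corner domains}, Anal. PDE \textbf{9}
  (2016), 1259--1283.

\bibitem{DK} D.~Daners and J.~B. Kennedy, \emph{On the asymptotic
    behaviour of the eigenvalues of a Robin problem}, Differential
  Integral Equations \textbf{23} (2010), 659--669; arXiv:0912.0318.

\bibitem{DP} C.~Dietze and K.~Pankrashkin, \emph{Peculiar behavior of
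    the principal Laplacian eigenvalue for large negative Robin
    parameters}, arXiv:2412.04061.

\bibitem{EMP} P.~Exner, A.~Minakov and L.~Parnovski, \emph{Asymptotic
    eigenvalue estimates for a Robin problem with a large parameter},
  Port. Math. \textbf{71} (2014), 141--156.

\bibitem{GS} T.~Giorgi and R.~Smits, \emph{Eigenvalue estimates and
    critical temperature in zero fields for enhanced surface
    superconductivity}, Z. Angew. Math. Phys. \textbf{58} (2007),
  224--245.

\bibitem{JJ} V.~Julin and P.~Juutinen, \emph{A new proof for the
    equivalence of weak and viscosity solutions for the $p$-Laplace
    equation}, Comm. Partial Differential Equations \textbf{37} (2012),
  934--946.

\bibitem{Kh} M.~Khalile, \emph{Spectral asymptotics for Robin
    Laplacians on polygonal domains}, J. Math. Anal. Appl. \textbf{461}
  (2018), 1498--1543.

\bibitem{KOP} M.~Khalile, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin,
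  \emph{Effective operators for Robin eigenvalues in domains with
    corners}, Ann. Inst. Fourier \textbf{70} (2020), 2215--2301.

\bibitem{KhP} M.~Khalile and K.~Pankrashkin, \emph{Eigenvalues of Robin
    Laplacians in infinite sectors}, Math. Nachr. \textbf{291} (2018),
  928--965.

\bibitem{KMZ} A.~I. Komech, A.~E. Merzon and P.~N. Zhevandrov, \emph{On
    the completeness of Ursell's trapping modes}, Russian J. Math.
  Phys. \textbf{4} (1996), 457--486.

\bibitem{KP} H.~Kova\v r\'\i k and K.~Pankrashkin, \emph{On the
    $p$-Laplacian with Robin boundary conditions and boundary trace
    theorems}, Calc. Var. Partial Differential Equations \textbf{56}
  (2017), Paper No.~49.

\bibitem{LOS} A.~A. Lacey, J.~R. Ockendon and J.~Sabina,
  \emph{Multidimensional reaction diffusion equations with nonlinear
    boundary conditions}, SIAM J. Appl. Math. \textbf{58} (1998),
  1622--1647.

\bibitem{LP} M.~Levitin and L.~Parnovski, \emph{On the principal
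    eigenvalue of a Robin problem with a large parameter}, Math. Nachr.
  \textbf{281} (2008), 272--281.

\bibitem{LZ} Y.~Lou and M.~Zhu, \emph{A singularly perturbed linear
    eigenvalue problem in $C^1$ domains}, Pacific J. Math. \textbf{214}
  (2004), 323--334.

\bibitem{P13} K.~Pankrashkin, \emph{On the asymptotics of the principal
    eigenvalue for a Robin problem with a large parameter in planar
    domains}, arXiv:1305.3293.

\bibitem{P20} K.~Pankrashkin, \emph{An eigenvalue estimate for a Robin
    $p$-Laplacian in $C^1$ domains}, Proc. Amer. Math. Soc.
  \textbf{148} (2020), 4471--4477.

\bibitem{P26} K.~Pankrashkin, \emph{Non-resonant angles in a Robin
    eigenvalue problem}, arXiv:2610.13601.

\bibitem{PP} K.~Pankrashkin and N.~Popoff, \emph{An effective
    Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian
    with a large parameter}, J. Math. Pures Appl. \textbf{106} (2016),
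  615--650.

\bibitem{S} J.~Simons, \emph{Minimal varieties in Riemannian
    manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{U} F.~Ursell, \emph{Edge waves on a sloping beach}, Proc. Roy.
  Soc. London Ser.~A \textbf{214} (1952), 79--97.

\end{thebibliography}

\end{document}
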